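# The 8π threshold for positive total mean curvature, and sharp Minkowski-type inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed embedded surface in $\mathbb R^3$ with Willmore energy at most $8\pi$ has positive total mean curvature, and that $8\pi$ is optimal in every genus. This settles a problem of Scharrer and West. It follows from a sharp inequality for closed embedded hypersurfaces of every dimension. We also prove the sharp $L^p$ Minkowski inequality for all closed immersed hypersurfaces of $\mathbb R^{n+1}$ when $p\ge p_n$, where $p_n<2$ and $p_n\to1$. For $n\ge3$ we prove the case $p=1$ for embedded hypersurfaces whose mean curvature is at least $\varepsilon_n$ times its average, where $\varepsilon_n\to0$.

## 1. Introduction

Throughout, $n\ge2$ and $\Sigma\subset\mathbb R^{n+1}$ is a smooth, closed, connected hypersurface. Unless stated otherwise it is embedded, and so bounds a bounded open set $\Omega$ with outer unit normal $\nu$. We write

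$$A=D\nu,\qquad H=\operatorname{tr}A,\qquad h=H/n,\qquad \omega_n=|S^n|,\qquad \mathcal W(\Sigma)=\int_\Sigma|h|^n .$$

For $n=2$, $\mathcal W=\frac14\int H^2$ is the Willmore energy.

### 1.1. The sign of the total mean curvature

Motivated by the Helfrich model of cell membranes, Scharrer and West [SW] studied

$$\beta_g(R)=\inf\{\mathcal W(\Sigma):\ \Sigma\subset\mathbb R^3\text{ has genus }g,\ \mathcal T(\Sigma)=R\},\qquad \mathcal T(\Sigma)=|\Sigma|^{-1/2}\int_\Sigma H .$$

The ratio $\mathcal T$ takes every real value in every genus [DHMT, SW]. Scharrer and West proved that $\beta_g(R)<8\pi$ for $0<R<\sqrt{32\pi}$. They also proved that smooth minimizers exist in this range, except possibly at $R=\mathcal T(S^2)=4\sqrt\pi$.

The upper endpoint of the range is optimal, because $\mathcal T^2\le4\mathcal W$. They left open what happens at the lower endpoint, in particular whether $\beta_g(R)\to8\pi$ as $R\to0^+$ [SW, §1.4]. The best previous result in this direction is theirs: an *axisymmetric sphere* with $\int H\le0$ has $\mathcal W\ge6\pi$.

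We obtain the optimal result, with no assumption on symmetry or topology.

**Theorem A.** *Every closed connected embedded hypersurface $\Sigma\subset\mathbb R^{n+1}$ satisfies*

$$\int_\Sigma H\ \ge\ \Big(\frac{2\omega_n}{\mathcal W(\Sigma)}-1\Big)\int_\Sigma|H|, \tag{1}$$

*with equality if and only if $\Sigma$ is a round sphere. In particular,*

$$\mathcal W(\Sigma)\le2\omega_n\quad\Longrightarrow\quad\int_\Sigma H>0 .$$

*The threshold $2\omega_n$ is optimal. For $n=2$ it equals $8\pi$ and is optimal in each genus.*

For surfaces the proof also gives

$$\int_\Sigma H\ \ge\ w(\Sigma)\,\big(8\pi-\mathcal W(\Sigma)\big), \tag{2}$$

where $w$ is the mean width. Thus the energy level that forces embeddedness, by Li and Yau [LY], also forces positive total mean curvature.

**Corollary B.** *Let $n=2$ and $g\ge0$.*

1. *If $\mathcal T(\Sigma)\le0$, then $\mathcal W(\Sigma)>8\pi+\frac14\mathcal T(\Sigma)^2$. Equivalently, if the Helfrich energy $\int(h-c_0)^2$ is at most $8\pi$ for some $c_0\in\mathbb R$, then $\int H>0$.*
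2. *For $R\ge0$ we have $\beta_g(R)\ge 8\pi\big/\big(1+\frac{R}{4\sqrt\pi}\big)$.*
3. *We have $\lim_{R\to0}\beta_g(R)=\beta_g(0)=8\pi$, and the infimum $\beta_g(0)$ is not attained.*
4. *We have $\beta_g(R)<8\pi$ if and only if $0<R<\sqrt{32\pi}$.*

### 1.2. Minkowski inequalities without convexity

Consider the inequality

$$\Big(\frac1{|\Sigma|}\int_\Sigma|h|^p\Big)^{1/p}\ \ge\ \Big(\frac{\omega_n}{|\Sigma|}\Big)^{1/n}. \tag{$M_p$}$$

It is an equality for round spheres, and it becomes stronger as $p$ decreases. To my knowledge, the best previous results are the following.

- $(M_n)$ is the Willmore–Chen inequality [Ch].
- For $n\ge3$, $(M_2)$ follows from the sharp $L^2$ Michael–Simon inequality of Case and Mengesha [CM], which holds in any codimension.
- $(M_1)$ is Minkowski's inequality. It is classical for convex hypersurfaces. It holds for star-shaped mean-convex hypersurfaces by Guan and Li, and for outward-minimizing ones by Huisken (see [GL]).
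- For $n=2$, $(M_1)$ was recently proved for all closed embedded surfaces [M1, M2, M3].

**Theorem C.** *Set*

$$p_n=\frac{2n}{2n+1}(2n+2)^{1/n},\qquad \varepsilon_n=1-\Big(1-\frac1n\Big)^2n^{-2/(n-1)} .$$

*(a) If $p\ge p_n$, then $(M_p)$ holds for every closed connected immersed hypersurface.*

*(b) If $n\ge3$, then $(M_1)$ holds for every closed connected embedded hypersurface with $\min_\Sigma H\ge\varepsilon_n|\Sigma|^{-1}\int_\Sigma H$.*

*In both cases equality holds only for round spheres.*

Here $1<p_n<2$ for all $n\ge2$, and $p_3=12/7$. As $n\to\infty$, we have $p_n-1\sim\frac{\log n}{n}$ and $\varepsilon_n\sim\frac{2\log n}{n}$. We do not prove $(M_1)$ for all mean-convex hypersurfaces when $n\ge3$. That problem remains open.

### 1.3. Method

For a compact subset $D$ of an $n$-dimensional Euclidean space, let

$$\operatorname{per}(D)=\inf\{\mathcal H^{n-1}(\partial U):\ U\supset D\text{ bounded and open with smooth boundary}\}.$$

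For $v\in S^n$, let $\pi_v$ be the orthogonal projection onto $v^\perp$. The normalized mean perimeter of the shadows of $\Sigma$ is

$$\mathcal P(\Sigma)=\frac1{\omega_n\omega_{n-1}}\int_{S^n}\operatorname{per}(\pi_v\Sigma)\,dv .$$

The integrand is upper semicontinuous, and $\mathcal P(S^n)=1$. Theorem A comes from the two inequalities

$$\frac1{\mathcal W(\Sigma)}\int_\Sigma|h|\ \le\ \mathcal P(\Sigma)\ \le\ \frac1{\omega_n}\int_\Sigma h_+ . \tag{3}$$

For $n=2$, the right inequality is Topping's recent mean-width estimate [To]. His proof uses the mean-convex hull and planar slices. In Section 2 we give a different proof that works in every dimension and identifies the equality case.

The left inequality is the main new ingredient. As in the Alexandrov–Bakelman–Pucci arguments of Cabré [Ca] and Brendle [Br], we solve a Poisson equation on $\Sigma$. Those arguments bound the Jacobian of a gradient map. We instead bound the tangential $(n-1)$-minors of the Hessian of the Legendre transform, and compare them with the shadows. Theorem C(a) is a more direct adaptation of Brendle's argument.

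We use Alexandrov's theorem in the following form [Vi, Theorem 14.25]. At almost every point $\xi$, a convex function $\varphi$ has a second-order Taylor expansion, and

$$\nabla\varphi(\xi')=\nabla\varphi(\xi)+D^2\varphi(\xi)(\xi'-\xi)+o(|\xi'-\xi|)$$

as $\xi'\to\xi$ through points of differentiability. We fix a Borel set of such points with null complement and call its elements *regular*. The same applies to semiconvex functions.

## 2. An upper bound for the shadows

**Proposition 1.** *We have $\omega_n\mathcal P(\Sigma)\le\int_\Sigma h_+$. If equality holds, then $\Sigma$ is convex.*

*Proof.* Fix $v\in S^n$, and write $\pi=\pi_v$ and $D=\pi\Sigma=\pi\overline\Omega$. Let

$$S_v=\{x\in\Sigma:\ x+sv\notin\overline\Omega\text{ for all }s>0\}.$$

Then $\langle\nu,v\rangle\ge0$ on $S_v$, and $\pi:S_v\to D$ is a bijection. Denote its inverse by $y\mapsto \hat x(y)$. We claim that

$$\operatorname{per}(D)\le\int_DH_+(\hat x(y))\,dy=\int_{S_v}H_+\langle\nu,v\rangle . \tag{4}$$

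The equality is the area formula. We prove the inequality in two steps.

*Step 1: regularizing the top of $\Omega$.* For $L\in\mathbb N$ and $y\in v^\perp$, put

$$z_L(y)=\max_{x\in\overline\Omega}\Big(\langle x,v\rangle-\frac L2|y-\pi x|^2\Big).$$

The function $z_L+\frac L2|y|^2$ is convex. Let $F(q)=\sqrt{1+|q|^2}$, and let $\mathcal M[z]=-F_{ij}(\nabla z)z_{ij}$ be the mean curvature of the graph of $z$ with respect to the upward normal.

Let $y$ be a regular point of $z_L$, and let $x$ attain the maximum. The function being maximized has nonzero gradient $v+L(y-\pi x)$. Hence $x\in\Sigma$, and this gradient is a positive multiple of $\nu(x)$. So near $x$, the set $\Omega$ is the subgraph of a smooth function $f$. For small $\eta\in v^\perp$,

$$z_L(y+\eta)\ge f(\pi x+\eta)-\frac L2|y-\pi x|^2,$$

with equality at $\eta=0$. Thus $\nabla z_L(y)=\nabla f(\pi x)$ and $D^2z_L(y)\ge D^2f(\pi x)$. This gives

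$$\mathcal M[z_L](y)\le H(x). \tag{5}$$

Next, every compactly supported Lipschitz function $g\ge0$ satisfies

$$\int\frac{\langle\nabla g,\nabla z_L\rangle}{\sqrt{1+|\nabla z_L|^2}}\ \le\ \int g\,\mathcal M[z_L]_+ . \tag{6}$$

To see this, let $z_{L,\epsilon}$ be mollifications of $z_L$. Integration by parts gives (6) with $z_{L,\epsilon}$ in place of $z_L$. Since $D^2z_{L,\epsilon}\ge-LI$ and $0\le D^2F\le I$, we have $\mathcal M[z_{L,\epsilon}]_+\le nL$. At regular points, the first and second derivatives of $z_{L,\epsilon}$ converge to those of $z_L$. So (6) follows by dominated convergence.

*Step 2: passing to the limit.* Let $m=\min_\Sigma\langle x,v\rangle$. Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,m-2]$ and $\chi=1$ on $[m-1,\infty)$. Set $g_L=\chi(z_L)$.

Since $z_L\ge m$ on $D$, we have $g_L=1$ near $D$. Mollification, Sard's theorem and the coarea formula then give $\operatorname{per}(D)\le\int|\nabla g_L|$. Using $s\le1+s^2/\sqrt{1+s^2}$ and (6), we obtain

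$$\operatorname{per}(D)\le\int\chi'(z_L)+\int g_L\,\mathcal M[z_L]_+ . \tag{7}$$

Both integrands are supported in a fixed compact set, because $z_L$ is nonincreasing in $L$. They are uniformly bounded, by (5).

Outside $D$ we have $z_L\to-\infty$, so both integrands tend to zero there. On $D$ the first integrand vanishes. For $y\in D$, any maximizers $x_L$ satisfy

$$\langle x_L,v\rangle-\frac L2|y-\pi x_L|^2\ge\langle\hat x(y),v\rangle ,$$

which forces $x_L\to\hat x(y)$. Now (5), (7) and the reverse Fatou lemma give (4).

*Step 3: averaging.* By (4),

$$\operatorname{per}(\pi_v\Sigma)\le\int_{S_v}H_+\langle\nu,v\rangle\le\int_\Sigma H_+\langle\nu,v\rangle_+ . \tag{8}$$

Since $\int_{S^n}\langle\nu,v\rangle_+\,dv=\omega_{n-1}/n$, integrating in $v$ proves the inequality.

*Step 4: equality.* Assume that equality holds. Consider the closed nonempty set

$$C=\{x\in\Sigma:\ \langle x'-x,\nu(x)\rangle\le0\text{ for all }x'\in\overline\Omega\}.$$

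Suppose that $x_0\notin C$ and $H(x_0)>0$. Then some ray from $x_0$, with direction $v_0$ satisfying $\langle\nu(x_0),v_0\rangle>0$, meets $\Omega$. For all $(x,v)$ near $(x_0,v_0)$ we have $x\notin S_v$, $H(x)>0$ and $\langle\nu(x),v\rangle>0$. The second inequality in (8) is then strict for an open set of $v$, a contradiction. Hence $H\le0$ on $\Sigma\setminus C$.

Suppose that $C\ne\Sigma$. Since $\Sigma$ is connected, there is an arbitrarily small open geodesic ball $V\subset\Sigma\setminus C$ whose boundary contains a point $x_1\in C$. Put $\ell(x)=\langle x-x_1,\nu(x_1)\rangle$.

We have $\ell\le0$ on $\Sigma$, and every zero of $\ell$ on $\Sigma$ belongs to $C$. So $\ell<0$ in $V$. If $V$ is small enough, then $\Delta_\Sigma\ell=-H\langle\nu,\nu(x_1)\rangle\ge0$ in $V$. But $\ell(x_1)=0$ and $\nabla^\Sigma\ell(x_1)=0$, which contradicts Hopf's boundary point lemma. So $C=\Sigma$, and $\Sigma$ is convex. ∎

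## 3. A lower bound for the shadows

Put $\kappa=\frac1n\big(1-\frac1n\big)^{n-1}$, and for $0\le\tau\le1$ put

$$\mu(\tau)=\max\Big\{\Big(\frac{1+(n-1)\tau}{n}\Big)^n,\ \ \kappa+(1-\kappa)\tau^2\Big\}.$$

The first expression is used for Theorem A and the second for Theorem C(b).

**Proposition 2.** *Suppose that $u\in C^2(\Sigma)$ satisfies*

$$\frac1n\Delta_\Sigma u+\tau|h|\le\mu(\tau)^{1/(n-1)}\quad\text{on }\Sigma,\text{ for all }\tau\in[0,1]. \tag{9}$$

*Then $\mathcal P(\Sigma)\ge1$.*

For the proof, consider the convex function

$$\varphi(\xi)=\max_{x\in\Sigma}\big(\langle x,\xi\rangle-u(x)\big),\qquad\xi\in\mathbb R^{n+1}.$$

Every maximizer is a subgradient of $\varphi$ at $\xi$. So at a regular point, the maximizer is $x(\xi)=\nabla\varphi(\xi)\in\Sigma$.

For regular $\xi\neq0$, let $Q(\xi)$ be the restriction of the quadratic form $D^2\varphi(\xi)$ to $\xi^\perp$. Set

$$E(\xi)=\frac1n\,\sigma_{n-1}(Q(\xi)),$$

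where $\sigma_{n-1}$ is the sum of the principal $(n-1)$-minors in an orthonormal basis. We bound $E$ from above on average, and from below pointwise.

**Lemma 3.** *For almost every $r>0$,*

$$\int_{\{|\xi|=r\}}E\,d\mathcal H^n\le r\,\omega_n\,\mathcal P(\Sigma).$$

*Proof.* Take $r$ such that almost every point of the sphere $\{|\xi|=r\}$ is regular. Fix $v\in S^n$. Let $G$ be the set of regular points $\xi\in v^\perp$ with $|\xi|=r$, and let $Q_v(\xi)$ be the restriction of $Q(\xi)$ to $\{\xi,v\}^\perp$. We show that

$$\int_G\det Q_v\,d\mathcal H^{n-1}\le\operatorname{per}(\pi_v\Sigma). \tag{10}$$

Let $U\subset v^\perp$ be a bounded smooth open set containing $\pi_v\Sigma$. For $\xi\in G$, follow the ray from $\pi_vx(\xi)$ in direction $\xi$ until it first meets $\partial U$, at the point

$$Y(\xi)=\pi_vx(\xi)+s(\xi)\,\xi .$$

The function $s$ is Borel, and $s\ge s_0:=\operatorname{dist}(\pi_v\Sigma,\partial U)/r>0$. For $\xi,\xi'\in G$ we have $|\xi|=|\xi'|$, and therefore

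$$\langle Y(\xi')-Y(\xi),\xi'-\xi\rangle=\langle\nabla\varphi(\xi')-\nabla\varphi(\xi),\xi'-\xi\rangle+\frac{s(\xi)+s(\xi')}2|\xi'-\xi|^2 . \tag{11}$$

The first term on the right is nonnegative by convexity. Hence $Y$ is injective and has a Lipschitz inverse $\Phi$. Extend $\Phi$ to a Lipschitz map $\partial U\to v^\perp$.

By Lusin's theorem, it suffices to bound the integral over compact sets $G'\subset G$ on which $Y$ is continuous. Almost every $y=Y(\xi)\in Y(G')$ is a density point of $Y(G')$ in $\partial U$ at which $\Phi$ has a differential $T$.

Fix such a point, and let $e\in T_y\partial U$. There are $y_k\in Y(G')$ and $\epsilon_k\downarrow0$ with $(y_k-y)/\epsilon_k\to e$. Then $(\Phi(y_k)-\xi)/\epsilon_k\to Te$, so $Te\in\{\xi,v\}^\perp$. Taking $\xi'=\Phi(y_k)$ in (11) and dividing by $\epsilon_k^2$, we get in the limit

$$\langle e,Te\rangle\ge Q_v(Te,Te)+s_0|Te|^2 .$$

Suppose that $T:T_y\partial U\to\{\xi,v\}^\perp$ is invertible. Let $P$ be the orthogonal projection onto $\{\xi,v\}^\perp$. The symmetric part $S$ of $PT^{-1}$ then satisfies $S\ge Q_v+s_0I$. Write $PT^{-1}=S^{1/2}(I+K)S^{1/2}$ with $K$ skew-symmetric. Since $\det(I+K)\ge1$,

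$$\det Q_v\le\det S\le\det(PT^{-1})\le|\det T|^{-1}.$$

So $\det Q_v\cdot|\det T|\le1$. This also holds, trivially, when $T$ is singular. The area formula now gives $\int_{G'}\det Q_v\le\mathcal H^{n-1}(\partial U)$, which proves (10).

Finally, $\det Q_v=\langle(\operatorname{cof}Q)v,v\rangle$, and the average of this over unit vectors $v\perp\xi$ is $E(\xi)$. Average (10) over $v$, and apply Fubini's theorem on the space of orthonormal pairs $(v,\xi/r)$. The result is

$$\omega_{n-1}r^{n-1}\cdot\frac1{\omega_nr^n}\int_{\{|\xi|=r\}}E\ \le\ \omega_{n-1}\mathcal P(\Sigma). \qquad ∎$$

**Lemma 4.** *Let $\xi\ne0$ be regular. At the point $x=x(\xi)$, put*

$$t=\langle\xi,\nu\rangle,\qquad \tau=|t|/|\xi|,\qquad \Lambda=\tfrac1n\Delta_\Sigma u+th .$$

*Then $\Lambda>0$ and $\Lambda^{n-1}E(\xi)\ge\mu(\tau)$.*

*Proof.* The function $\langle\cdot,\xi\rangle-u$ on $\Sigma$ has a maximum at $x$. Its Hessian there is $-B$, where

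$$B=\nabla^2_\Sigma u+tA\ge0,\qquad\operatorname{tr}B=n\Lambda .$$

Let $\eta\in\mathbb R^{n+1}$, and let $\gamma$ be the geodesic of $\Sigma$ with $\gamma(0)=x$ and $\gamma'(0)=e$. Then

$$\begin{aligned}\varphi(\xi+s\eta)&\ge\langle\gamma(s),\xi+s\eta\rangle-u(\gamma(s))\\&=\varphi(\xi)+s\langle x,\eta\rangle+s^2\big(\langle e,\eta\rangle-\tfrac12B(e,e)\big)+o(s^2).\end{aligned}$$

Hence $D^2\varphi(\xi)(\eta,\eta)\ge2\langle e,\eta\rangle-B(e,e)$ for all $e\in T_x\Sigma$. If $B$ had a kernel, the right side would be unbounded in $e$ for a suitable $\eta$. So $B>0$, and in particular $\Lambda>0$. Maximizing over $e$ gives

$$Q(\xi)\ge\Pi^*B^{-1}\Pi,$$

where $\Pi:\xi^\perp\to T_x\Sigma$ is the orthogonal projection.

The hyperplanes $\xi^\perp$ and $T_x\Sigma$ meet at an angle with cosine $\tau$. So in suitable orthonormal bases, $\Pi=\operatorname{diag}(1,\dots,1,\tau)$. Let $b_i=B_{ii}>0$. Put $c_i=\tau^2$ for $i<n$, and $c_n=1$.

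The principal minor of $\Pi^*B^{-1}\Pi$ that omits the index $i$ equals $c_ib_i/\det B$. The function $\sigma_{n-1}$ is monotone on nonnegative matrices, and $\det B\le b_1\cdots b_n$ by Hadamard's inequality. Therefore

$$E(\xi)\ge E_0:=\frac1n\sum_{i=1}^n\frac{c_i}{\prod_{j\ne i}b_j}.$$

Read indices modulo $n$. Since $\frac1n\sum b_i=\Lambda$, Hölder's inequality with $n$ factors gives

$$\frac1n\sum_ic_i^{1/n}=\frac1n\sum_i\Big(\frac{c_i}{\prod_{j\ne i}b_j}\Big)^{1/n}\prod_{k=1}^{n-1}b_{i+k}^{1/n}\le E_0^{1/n}\Lambda^{(n-1)/n}.$$

As $\tau^{2/n}\ge\tau$, this proves $\Lambda^{n-1}E_0\ge\big(\frac{1+(n-1)\tau}n\big)^n$.

For the other bound, write

$$E_0=\frac{\tau^2\Lambda}{b_1\cdots b_n}+\frac{1-\tau^2}{n\,b_1\cdots b_{n-1}} .$$

By the arithmetic–geometric mean inequality, $b_1\cdots b_n\le\Lambda^n$ and $b_1\cdots b_{n-1}\le\big(\frac{n\Lambda}{n-1}\big)^{n-1}$. Hence $\Lambda^{n-1}E_0\ge\tau^2+\kappa(1-\tau^2)$. ∎

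*Proof of Proposition 2.* Let $\xi$ be regular with $0<|\xi|\le1$. Then $|t|\le\tau$, so (9) gives $\Lambda^{n-1}\le\mu(\tau)$. By Lemma 4, $E(\xi)\ge1$. Lemma 3 now gives $\mathcal P(\Sigma)\ge r^{n-1}$ for almost every $r<1$. Let $r\to1$. ∎

## 4. Proof of Theorem A

### 4.1. The inequality

We prove the left inequality in (3). Under dilation by $\lambda$, both $\int|h|>0$ and $\mathcal P$ are multiplied by $\lambda^{n-1}$, while $\mathcal W$ is unchanged. So we may assume that $\int|h|=\int|h|^n$, and we must show that $\mathcal P\ge1$.

Since $\Sigma$ is connected, we can solve

$$\Delta_\Sigma u=\frac n{n-1}\big(|h|-|h|^n\big).$$

The right side is Lipschitz, so $u\in C^2(\Sigma)$. Let $\tau\in[0,1]$ and $\theta=\frac{1+(n-1)\tau}n$. Young's inequality gives

$$\frac1n\Delta_\Sigma u+\tau|h|=\frac{n\theta|h|-|h|^n}{n-1}\le\theta^{n/(n-1)}\le\mu(\tau)^{1/(n-1)}.$$

So $\mathcal P\ge1$ by Proposition 2. Together with Proposition 1, this proves (3). Since $h=2h_+-|h|$, inequality (1) follows.

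Round spheres give equality in (1). Conversely, equality in (1) forces equality in Proposition 1, so $\Sigma$ is convex. Then $H\ge0$, and equality in (1) says that $\int h^n=\omega_n$. On a convex hypersurface, $\int\det A=\omega_n$ and $\det A\le h^n$. So $\det A=h^n$ everywhere, every point is umbilic, and $\Sigma$ is a round sphere.

If $\mathcal W\le2\omega_n$, then either $\Sigma$ is a round sphere, or (1) is strict with nonnegative right side. In both cases $\int H>0$.

To obtain (2), let $n=2$. For a connected compact planar set, $\operatorname{per}$ is the perimeter of the convex hull. Cauchy's formula therefore gives $\mathcal P=w/2$. The inequalities (3) become

$$\int_\Sigma|H|\le w\,\mathcal W,\qquad\int_\Sigma H_+\ge4\pi w,$$

and (2) follows from $H=2H_+-|H|$.

### 4.2. Optimality of the threshold

The next proposition completes the proof of Theorem A. Concentric spheres joined by catenoids are used in [SW]. We add a small dent to the inner sphere, in the spirit of [MR] and [CEK].

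**Proposition 5.** *Let $\varepsilon>0$ and let $g\ge0$ be an integer. There is a smooth family $\Sigma_\sigma$, $\sigma\in[0,1]$, of closed connected embedded hypersurfaces with $\mathcal W(\Sigma_\sigma)<2\omega_n+\varepsilon$, along which $\int H$ takes both signs. For $n=2$ they have genus $g$.*

*Proof. The dent.* Choose a radial function $\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $\psi\le0$ and $\int_0^\infty\psi'(r)^3r^{n-2}\,dr<0$. A profile that falls steeply and then rises slowly will do. Integration by parts gives

$$\int_{\mathbb R^n}\psi_i\psi_j\psi_{ij}=-\frac{(n-1)\omega_{n-1}}3\int_0^\infty\psi'^3r^{n-2}\,dr>0 .$$

Put $G=\lambda\psi-\frac12|y|^2$ and $J=\int(G_iG_jG_{ij}+|y|^2)\,dy$. The integrand has compact support, and $J$ is a cubic polynomial in $\lambda$ with positive leading coefficient. Fix $\lambda>0$ such that $J>0$.

For small $\ell>0$, let $M_\sigma$ be the unit sphere, modified near the north pole to be the graph of

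$$f(y)=\sqrt{1-|y|^2}+\sigma\lambda\ell^2\psi(y/\ell).$$

On a graph, $H\,d\mathcal H^n=\big(-\Delta f+\frac{f_if_jf_{ij}}{1+|\nabla f|^2}\big)dy$. The modification does not change the integral of $\Delta f$. Rescaling the other term gives

$$\int_{M_1}H=n\omega_n+\ell^{n+2}\big(J+O(\ell^2)\big).$$

The modified region has area $O(\ell^n)$ and uniformly bounded curvature. So we can fix $\ell$ such that $\int_{M_1}H>n\omega_n$ and $\mathcal W(M_\sigma)<\omega_n+\varepsilon/2$ for all $\sigma$.

The first variation of $\int H$ at the unit sphere is $n(n-1)$ times the integral of the outward normal speed. Since the dent moves inward, $\int_{M_{\sigma_0}}H<n\omega_n$ for some small $\sigma_0>0$.

*The necks.* Choose distinct points $q_0,\dots,q_g\in S^n$ away from the dent, and a small $\delta>0$. Near $q_j$, use the coordinates $(y,s)\mapsto(1+s)\exp_{q_j}(y)$, where $\exp$ is the exponential map of $S^n$. For $a\ll\delta$, consider the catenoid

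$$s=\pm k_a(|y|),\qquad k_a(r)=\int_a^r\big((\rho/a)^{2n-2}-1\big)^{-1/2}d\rho .$$

Put $d=k_a(\delta)$. On $\delta/2\le|y|\le\delta$, use a fixed cutoff to interpolate between $k_a$ and the constant $d$. Outside these $g+1$ necks, use the hypersurfaces $(1+d)S^n$ and $(1-d)M_\sigma$. This defines a closed connected embedded hypersurface $\Sigma_\sigma$, which has genus $g$ if $n=2$.

As $a\to0$, we have $k_a\to0$ smoothly on $[\delta/2,\delta]$. The coordinate map has isometric differential at the origin, and the catenoid is minimal. So the image of the catenoid has

$$|H|\le C\big(1+|(y,s)|\,|A_{\rm cat}|\big).$$

The product $|(y,s)|\,|A_{\rm cat}|$ is scale invariant and bounded, and the necks have area $O(\delta^n)$. Hence, as $a\to0$ and uniformly in $\sigma$,

$$\mathcal W(\Sigma_\sigma)=\omega_n+\mathcal W(M_\sigma)+O(\delta^n)+o(1),$$

$$\int_{\Sigma_\sigma}H=n\omega_n-\int_{M_\sigma}H+O(\delta^n)+o(1).$$

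Choose first $\delta$ and then $a$ small. The energy bound holds, and $\int H$ is positive at $\sigma=\sigma_0$ and negative at $\sigma=1$. ∎

## 5. Proof of Corollary B

*Part 1.* If $\mathcal T\le0$, then $\Sigma$ is not a round sphere. So (1) is strict and $\mathcal W>8\pi$. By Cauchy–Schwarz, $\int|H|\le2\sqrt{|\Sigma|\mathcal W}$. Hence (1) gives $|\mathcal T|<2(\mathcal W-8\pi)/\sqrt{\mathcal W}$, and so

$$\mathcal W-8\pi>\tfrac12|\mathcal T|\sqrt{\mathcal W}\ge\tfrac14\mathcal T^2 .$$

The reformulation follows from $\min_{c_0}\int(h-c_0)^2=\mathcal W-\frac14\mathcal T^2$.

*Part 2.* We use the result of [M1, M2, M3] that every closed connected embedded surface in $\mathbb R^3$ satisfies $\int|H|\ge4\sqrt{\pi|\Sigma|}$. If $\mathcal W\ge8\pi$, there is nothing to prove. Otherwise (1) gives $\mathcal T\ge4\sqrt\pi\,(8\pi/\mathcal W-1)$, which rearranges to the claim.

*Part 3.* Parts 1 and 2 give $\liminf_{R\to0}\beta_g(R)\ge8\pi$ and $\beta_g(0)\ge8\pi$. Proposition 5 and the intermediate value theorem give $\beta_g(R)<8\pi+\varepsilon$ for all $R$ in a neighbourhood of $0$. Part 1 shows that $\beta_g(0)$ is not attained.

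*Part 4.* For $R\le0$, use Part 1. For $R\ge\sqrt{32\pi}$, use $\mathcal W\ge\mathcal T^2/4$. In between, $\beta_g(R)<8\pi$ by [SW, Theorem 1.1]. ∎

The results [M1, M2, M3] are needed only for the constant $4\sqrt\pi$ in Part 2. For Part 3, the Michael–Simon inequality $\int|H|\ge c\sqrt{|\Sigma|}$ from [MS] is enough.

## 6. Proof of Theorem C

### Part (b)

Since $0<\varepsilon_n<1$, the hypothesis forces $\int H\ge0$, and hence $H\ge0$. Rescale so that $\int h=|\Sigma|$. Then $h\ge\varepsilon_n$, and we must show that $|\Sigma|\ge\omega_n$.

Solve $\Delta_\Sigma u=n(1-h)$. For $\tau\in[0,1]$,

$$\frac1n\Delta_\Sigma u+\tau h=1-(1-\tau)h\le1-(1-\tau)\varepsilon_n .$$

Since $n\ge3$, the function $\tau\mapsto(1-(1-\tau)\varepsilon_n)^{(n-1)/2}$ is convex. It equals $\kappa$ at $\tau=0$ and $1$ at $\tau=1$. Therefore

$$\big(1-(1-\tau)\varepsilon_n\big)^{n-1}\le\big(\kappa+(1-\kappa)\tau\big)^2\le\kappa+(1-\kappa)\tau^2\le\mu(\tau).$$

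Propositions 1 and 2 now give

$$|\Sigma|=\int h_+\ge\omega_n\mathcal P\ge\omega_n .$$

If equality holds, then $\Sigma$ is convex by Proposition 1. It is then a round sphere, by the classical equality case of Minkowski's inequality. ∎

### Part (a)

Put $c=\frac n{n+1}$ and $f(s)=\frac cp(1-s^p)$. We first show that

$$I(s):=\int_{-1}^1\big(f(s)+ts\big)_+^n\,dt\le\frac1{n+1}\qquad(s\ge0), \tag{12}$$

with equality only at $s=1$. Let $k(s)=f(s)+s$. Bounding the integrand by its value at $t=1$, or extending the integral to $-\infty$, gives

$$I(s)\le2k(s)_+^n,\qquad I(s)\le\frac{k(s)_+^{n+1}}{(n+1)s}\quad(s>0). \tag{13}$$

Set $b=(2n+2)^{-1/n}$ and $s_*=b^{n+1}=b/(2n+2)<1$. Consider

$$\phi(s)=s^{1/(n+1)}-k(s)=-\frac cp+s^{1/(n+1)}-s+\frac cp\,s^p .$$

By Descartes' rule of signs, which holds for real exponents, $\phi$ has at most three positive zeros counted with multiplicity. We have $\phi(1)=\phi'(1)=0$ and $\phi(0)<0$. The assumption $p\ge p_n$ gives

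$$\phi(s_*)>b\,\frac{2n+1}{2n+2}-\frac cp\ge0 .$$

So $\phi$ has one zero in $(0,s_*)$, a double zero at $1$, and no others. It follows that $\phi>0$ on $[s_*,\infty)\setminus\{1\}$.

For $s\ge s_*$, the second bound in (13) now proves (12), strictly unless $s=1$. For $s\le s_*$ we have $k(s)\le k(s_*)<b$, because $k$ increases on $[0,1]$. The first bound in (13) then gives $I(s)<2b^n=\frac1{n+1}$. This proves (12).

Now let $\Sigma$ be immersed, and rescale so that $\int|h|^p=|\Sigma|$. We must show that $|\Sigma|\ge\omega_n$. Since $\int f(|h|)=0$, there is $u\in C^2(\Sigma)$ with $\Delta_\Sigma u=nf(|h|)$. On the normal bundle, define

$$\Psi(x,t\nu)=\nabla^\Sigma u(x)+t\nu,$$

where $\nu$ is a local unit normal. The Jacobian of $\Psi$ is $|\det B|$, where $B=\nabla_\Sigma^2u+tA$.

For $|\xi|<1$, a maximum point of $\langle x,\xi\rangle-u$ gives a preimage of $\xi$ with $|t|<1$ and $B\ge0$. Wherever $B\ge0$, the arithmetic–geometric mean inequality gives $\det B\le(f(|h|)+th)_+^n$. The area formula and (12) yield

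$$\frac{\omega_n}{n+1}\le\int_{\{|t|<1,\ B\ge0\}}\det B\le\int_\Sigma I(|h|)\le\frac{|\Sigma|}{n+1}.$$

This proves the inequality.

If equality holds, then $|h|\equiv1$ and $u$ is constant. Choose the normal so that $h=1$. Equality in the arithmetic–geometric mean inequality forces $A$ to be the identity everywhere. So $\Sigma$ is a round sphere. ∎
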